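\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathbb W}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\Key}{\mathsf{Key}}
\newcommand{\U}{\mathsf U}
\newcommand{\Q}{\mathsf Q}
\newcommand{\kw}[1]{\mathrm{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cert}{\operatorname{cert}}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\KK}{\mathbf K}
\newcommand{\res}{{\restriction}}

\title{Full Abstraction for Quasi-Borel Predomains\\ with One Extra Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

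\begin{document}
\maketitle

\begin{abstract}
V\'ak\'ar, Kammar and Staton gave an adequate semantics in quasi-Borel predomains for SFPC, a language with recursive types, continuous distributions and soft constraints. We study the converse of adequacy. Assuming the continuum hypothesis, we show that a single extra constant makes their model, unchanged, inequationally fully abstract at all types. Without that hypothesis the same holds for all programs built from any prescribed set of $\aleph_1$ primitives.

The constant is not effective, and we prove two unconditional obstructions to simpler repairs. Full abstraction fails for SFPC, and for every extension by statistical termination testers. It also fails for every language with countably many operations that contains the Baire category quantifier and two Borel primitives. Our main tool is a test, available inside the model, which recognises Borel functions that certify a tree to be well-founded.
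\end{abstract}

\section{Introduction}

A semantics justifies a program transformation when it gives both programs the same meaning. One would also like to know that it justifies every correct transformation. For statistical probabilistic programming, a standard model is the category of quasi-Borel predomains, or $\omega$qbses, of V\'ak\'ar, Kammar and Staton~\cite{VKS}. They interpret in it the call-by-value calculus SFPC, which has recursive types, sampling, scoring, and a primitive for every Borel function. Their main theorem is \emph{adequacy}: $\sem t\le\sem s$ implies that $t$ is below $s$ in the contextual preorder, $t\precsim s$.

The converse implication is \emph{full abstraction}. When it fails, Plotkin's remedy~\cite{Plotkin} is to keep the model and add to the language the operation that it was missing. We show that this can be done for $\omega$qbses.

\begin{theorem*}[\ref{thm:fa}: Full abstraction]
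Assume the continuum hypothesis (CH). There is an element $\Q$ of the $\omega$qbs model such that, for all terms $\Gamma\vdash t,s:\tau$ of SFPC extended with the constant $\Q$,
\[ \sem t\le\sem s\iff t\precsim s. \]
Without CH, for every set of at most $\aleph_1$ primitives there is a $\Q$ for which this holds of all terms built from those primitives and $\Q$.
\end{theorem*}

The terms may be open, may have any type, and may mention $\Q$ themselves. The result has two limitations. We do not know whether CH can be removed from the first statement. Moreover, $\Q$ is an oracle built by transfinite recursion, and we do not propose to implement it. The next two theorems, which need no hypothesis, show that the obvious alternatives fail.

\begin{theorem*}[\ref{thm:fubini}: Measure-theoretic oracles do not suffice]
There are two closed programs of type $\Real\to1$, without soft constraints, that have different denotations and are contextually equivalent. They stay equivalent after adding a parallel convergence test, statistical termination testers, and any other oracles with the Fubini property.
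\end{theorem*}

\begin{theorem*}[\ref{thm:countable}: Countably many operations do not suffice]
Consider a language with all real literals and countably many other primitives and oracles. If these include the Baire category quantifier, subtraction and a certain Borel function $H$, then the model is not fully abstract for it.
\end{theorem*}

\subsection{What the Model Sees and Programs Do Not}

Let $Z\subseteq\R$ be a Borel set that is Lebesgue-null and comeagre. Write $\kw{assert}(\varphi)$ for a term that returns $()$ if the Borel condition $\varphi$ holds and diverges otherwise, and $\bot$ for a divergent term. Consider
\begin{equation}\label{eq:pair}
 t_Z:=\kw{let}\ r=\kw{sample}\ \kw{in}\ \lambda x.\,\kw{assert}(x-r\in Z),
 \qquad s_Z:=\lambda x.\,\bot .
\end{equation}
A context does not know $r$, so its calls to the first function almost surely diverge. Yet that function always converges on a comeagre set. The model can see this, because the \emph{category quantifier} $\exists^*$, which asks whether a function converges on a non-meagre set, is one of its elements.

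Adding $\exists^*$ to the language separates these two programs. It also creates new pairs of programs, which can be separated only with Borel primitives of arbitrarily high rank.

\subsection{Summary of the Construction}

It is easy to obtain full abstraction by adding a constant for every element of the model. There are two difficulties in using a single one. First, a constant cannot consult an arbitrary table of tests by a real index, since it must depend measurably on that index. Second, the constant changes the meaning of the very programs that it has to separate.

We solve both with \emph{keys}. For each countable ordinal $\alpha$ we give a Borel function $k_\alpha$ and a test that accepts it, such that any measurable family of functions passes only countably many of the tests. An arbitrary table of length $\omega_1$, indexed by keys, is then a morphism. Furthermore, each observation of such a table depends only on a countable initial segment, so the table can be filled in one segment at a time.

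\subsection{Summary}
Our contributions are:
\begin{enumerate}
\item adequacy for SFPC with arbitrary oracles (Sec.~\ref{sec:calc});
\item the failure of full abstraction for SFPC and its measure-theoretic extensions (Sec.~\ref{sec:fubini});
\item keys, and the failure of full abstraction for countable languages with $\exists^*$ (Sec.~\ref{sec:keys});
\item a constant that makes the model fully abstract (Sec.~\ref{sec:fa}).
\end{enumerate}

\section{A Calculus with Oracles}\label{sec:calc}

\subsection{Preliminaries: SFPC and Its Model}

The types of SFPC are built from $\Real$ and $1$ by products, variants, function types and iso-recursive types. Besides the usual constructs, it has a zero test, uniform sampling from $[0,1]$, a construct $\kw{score}$ that multiplies the weight of a run, and a \emph{primitive} for each partial Borel function $\R^n\rightharpoonup\R$. Real literals are the primitives with $n=0$. Term recursion is definable.

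An $\omega$qbs is a quasi-Borel space~\cite{HKSY} with an $\omega$-complete partial order, whose random elements $\R\to X$ are closed under pointwise lubs of $\omega$-chains. Morphisms are Scott-continuous and preserve random elements. The space $\R$ has the discrete order and $\W=[0,\infty]$ has the usual order. In both, the random elements are the Borel functions. We put $0\cdot\infty=0$.

We use the following facts from~\cite[Secs.~3--6]{VKS}.
\begin{itemize}
\item The category is Cartesian closed, has coproducts, and orders function spaces pointwise.
\item It carries a commutative monad $T$. An element $\mu\in TX$ is a linear morphism $\W^X\to\W$, and $TX$ has the pointwise order and lubs. The unit is evaluation, and $(\mu\bind k)(w)=\mu(a\mapsto k(a)(w))$. We have $T1\cong\W$. The elements of $T\R$ are s-finite measures, so each has only countably many atoms.
\item Types denote $\omega$qbses, with $\sem{\sigma\to\tau}=(T\sem\tau)^{\sem\sigma}$. Recursive types denote minimal invariants in a category of partial maps. We regard a partial map as a Kleisli map that is $0$ where undefined.
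\item A term $\Gamma\vdash t:\tau$ denotes a morphism $\sem\Gamma\to T\sem\tau$, and a closed value $v$ also denotes a point $\sem v\in\sem\tau$. The interpretation is the standard monadic one. It is monotone in subterms and satisfies the substitution lemma for values.
\item A closed term is a template together with a tuple of real literals, which makes closed terms a measurable space. Evaluation $t\mapsto t{\Downarrow}$ is an s-finite kernel to closed values. It is the lub of step-indexed kernels $\Downarrow_n$ given by the big-step rules.
\end{itemize}

\paragraph{Approximating the identity.}
For all closed types simultaneously, define partial maps $\pi_k:\sem\tau\rightharpoonup\sem\tau$. The map $\pi_0$ is nowhere defined. The map $\pi_{k+1}$ is the identity at $\Real$ and $1$, applies $\pi_k$ to the components at products and variants, and is $\kw{roll}\circ\pi_k\circ\kw{unroll}$ at recursive types. At function types it is the total map $f\mapsto\pi_k\circ f\circ\pi_k$, with Kleisli composition. The following is the usual simultaneous form of minimality~\cite{Pitts}.

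\begin{lemma}[Minimal invariance]\label{lem:min}
At each type, the maps $\pi_k$ increase to the identity.
\end{lemma}
\begin{proof}
The chain computes the least solution $\pi$ of the defining equations with the indices erased. The identities are a solution, so $\pi\le\mathrm{id}$.

Let $\sigma$ be a type with free variables and $\theta$ a closing substitution. We claim that the functor denoted by $\sigma$ sends the maps $\pi$ at the types in $\theta$ to a map below $\pi$ at $\sigma\theta$. This follows by induction on $\sigma$. A recursive type acts on maps by a least fixed point, and the induction hypothesis says that $\pi$ is a pre-fixed point. For closed $\sigma$ the claim reads $\mathrm{id}\le\pi$.
\end{proof}

\paragraph{Logical relations.}
We will define two type-indexed relations by clauses that unfold recursive types, and solve the clauses by Pitts's method~\cite{Pitts}. Work in the complete lattice of families of relations closed under lubs of $\omega$-chains. Read the clauses as an operator $\Psi(R^-,R^+)$, using $R^-$ for the arguments of functions and $R^+$ elsewhere. It is antitone in $R^-$ and monotone in $R^+$. Tarski's theorem gives $R^+\subseteq R^-$ with
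\[R^+=\Psi(R^-,R^+),\qquad R^-=\Psi(R^+,R^-).\]
It then suffices to show, by induction on $k$, that $\pi_k$ carries $R^-$ into $R^+$ where it is defined. Lemma~\ref{lem:min} and closure under lubs give $R^-=R^+$.

\subsection{Oracles}

\begin{definition}
An \emph{oracle} on a closed type $\sigma$ is a morphism $c:\sem\sigma\to\W$, that is, an element of $\sem{\sigma\to1}$. For a set $\Sigma$ of oracles, SFPC$(\Sigma)$ has a term $c(t):1$ for each $c\in\Sigma$ and each $t$ of the corresponding type. We set
\[
\sem{c(t)}\gamma:=\sem t\gamma\,(c),\qquad
c(t){\Downarrow_n}:=t{\Downarrow_n}\bind\lambda v.\ c(\sem v)\cdot\delta_{()} .
\]
\end{definition}

So an oracle evaluates its argument and then scores the result. The weight $c(\sem v)$ is measurable in $v$, because a template denotes a morphism of its literals. Hence evaluation is still an s-finite kernel.

For closed $t:1$, let $|t|$ be the total mass of $t{\Downarrow}$. We write $t\precsim s$ when $|C[t]|\le|C[s]|$ for all closing contexts $C$ of type $1$ in the language at hand, and $t\approx s$ when this holds in both directions. For SFPC this is the preorder of~\cite{VKS}, since a context can test membership of any Borel set.

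\subsection{Adequacy}

\begin{theorem}[Adequacy]\label{thm:adequacy}
In SFPC$(\Sigma)$, every closed $t:1$ satisfies $|t|=\sem t$. Hence $\sem t\le\sem s$ implies $t\precsim s$, for all terms $\Gamma\vdash t,s:\tau$.
\end{theorem}
\begin{proof}
Each evaluation rule, including the new one, is an equation of the model. Induction on $n$ and then on $t$ therefore gives $\int w(\sem v)\,(t{\Downarrow_n})(dv)\le\sem t(w)$ for closed $t:\tau$ and $w\in\W^{\sem\tau}$. So $|t|\le\sem t$ at type $1$.

For the reverse inequality we relate points $a\in\sem\tau$ to closed values $v$, using only relations in which $a\trianglelefteq v$ implies $a\le\sem v$. Given such a relation, call $w\in\W^{\sem\tau}$ and a measurable $\W$-valued function $\phi$ on values \emph{compatible} if $a\trianglelefteq v$ implies $w(a)\le\phi(v)$. For $\mu\in T\sem\tau$, write $\mu\trianglelefteq^c t$ if $\mu(w)\le\int\phi\,d(t{\Downarrow})$ for all compatible $(w,\phi)$. The clauses are these:
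\begin{itemize}
\item at $\Real$ and $1$, $a\trianglelefteq v$ iff $a=\sem v$;
\item at products, variants and recursive types, the constructors agree and the components are related;
\item at function types, $f\trianglelefteq v$ iff $f\le\sem v$ and $a\trianglelefteq u$ implies $f(a)\trianglelefteq^c v\,u$.
\end{itemize}
To solve them, let $\pi_k$ act on the left only. The one case of the induction that is not immediate is that of functions. Let $f\,R^-\,v$ and $a\,R^-\,u$. Then $\pi_{k+1}f\le f\le\sem v$. If $\pi_ka$ is undefined, then $(\pi_{k+1}f)(a)=0$. Otherwise $\pi_ka\,R^+\,u$, so $f(\pi_ka)$ is related to $v\,u$ as a computation over $R^-$. If $(w,\phi)$ is $R^+$-compatible, then $(w\circ\pi_k,\phi)$ is $R^-$-compatible. Hence $(\pi_{k+1}f)(a)$ is related to $v\,u$ over $R^+$, as required.

Now $\gamma\trianglelefteq\vec v$ implies $\sem t\gamma\trianglelefteq^c t[\vec v]$, by induction on $t$. Sequencing preserves the relation: if $a\trianglelefteq v$ implies $k(a)\trianglelefteq^c s[v]$, and $(w,\phi)$ is compatible, then so is the pair $a\mapsto k(a)(w)$, $v\mapsto\int\phi\,d(s[v]{\Downarrow})$. This reduces each construct to the case of value arguments. Constructors, matching and application then follow from the clauses. Abstraction follows from the induction hypothesis, monotonicity and substitution. Related reals are equal, which handles primitives, the zero test, sampling and scoring. For an oracle, $a\trianglelefteq v$ gives $c(a)\le c(\sem v)$.

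Taking $w=\phi=1$ gives $\sem t\le|t|$. The last claim follows since contexts act monotonically on denotations.
\end{proof}

\section{Measure-Theoretic Oracles}\label{sec:fubini}

\subsection{Preliminaries: Baire Category}

We use two classical theorems about a Borel set $E\subseteq X\times Y$, where $X$ and $Y$ are Polish.
\begin{itemize}
\item \emph{Montgomery--Novikov}~\cite[16.1]{Kechris}: the set of $x$ whose section $E_x$ is non-meagre is Borel.
\item \emph{Kuratowski--Ulam}~\cite[8.41]{Kechris}: $E$ is meagre iff $E_x$ is meagre for comeagre many $x$, and likewise with the coordinates exchanged.
\end{itemize}

\begin{example}[Category quantifier]
For $f\in\sem{\Real\to1}=\W^\R$, let $\exists^*(f)$ be $1$ if $\{x\mid f(x)>0\}$ is non-meagre, and $0$ otherwise. This map is Scott-continuous because a countable union of meagre sets is meagre. It preserves random elements by the Montgomery--Novikov theorem. So it is an oracle.
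\end{example}

\subsection{The Fubini Property}

\begin{definition}
An oracle $c$ on $\Real\to1$ is \emph{Fubini} if the following holds for all Borel $f:[0,1]\times\R\to\W$ and $f':\R\to\W$. If for each $x$ we have $f(u,x)=f'(x)$ for almost every $u$, then $c(f(u,-))=c(f')$ for almost every $u$.
\end{definition}

\begin{example}
For any morphism $\varphi:\W^\N\to\W$, the oracle $f\mapsto\varphi(f(0),f(1),\dots)$ is Fubini. This covers the parallel convergence test $\max(f(0),f(1))$, the statistical termination testers $[f(0)>b]$ in the style of~\cite{GL15,GL19}, and every other Scott-continuous function of countably many nested expectations.
\end{example}

\begin{theorem}\label{thm:fubini}
Let $\Sigma$ be any set of Fubini oracles, possibly empty. The programs \eqref{eq:pair} satisfy $t_Z\approx s_Z$ in SFPC$(\Sigma)$, but $\sem{t_Z}\not\le\sem{s_Z}$.
\end{theorem}
\begin{proof}
Every translate of $Z$ is comeagre, so $\sem{t_Z}(\exists^*)=1$, whereas $\sem{s_Z}(\exists^*)=0$. For the equivalence we use a logical relation in which secret samples may affect weights only on null sets.

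Let $\Omega=[0,1]^{\omega_1}$. A \emph{random point} of $X$ is a function $\Omega\to X$ that is a projection onto $[0,1]^I$, for some countable $I$, followed by a morphism. Random points are closed under pointwise lubs of $\omega$-chains, and we pair and apply them pointwise. ``Almost everywhere'' (a.e.) refers to the product measure on the coordinates involved. We use $\omega_1$ coordinates so that a fresh one is always available.

We relate random points $a$ of $\sem\tau$ to ordinary points $b$, writing $a\triangleleft b$. A random point $w$ and a point $w'$ of $\W^{\sem\tau}$ are \emph{compatible} if $a\triangleleft b$ implies $w(a)=w'(b)$ a.e. For a random point $\mu$ and a point $\nu$ of $T\sem\tau$, write $\mu\triangleleft^c\nu$ if $\mu(w)=\nu(w')$ a.e.\ for all compatible $(w,w')$. The clauses are these:
\begin{itemize}
\item at $\Real$ and $1$, $a\triangleleft b$ iff $a$ is constantly $b$;
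\item at products, variants and recursive types, $a$ everywhere has the same constructor as $b$, and the components are related;
\item at function types, $f\triangleleft g$ iff $a\triangleleft b$ implies $f(a)\triangleleft^c g(b)$.
\end{itemize}
These preserve closure under lubs of chains, taken on both sides at once. To solve them, we show by induction on $k$ that whenever $a\,R^-\,b$, one of two things holds. Either $\pi_k$ is undefined at $b$ and at every value of $a$, or it is defined at all of these and $\pi_ka\,R^+\,\pi_kb$.

Again only the function case needs an argument. Let $f\,R^-\,g$ and $a\,R^-\,b$. If $\pi_k$ is undefined on the arguments, both results are $0$. Otherwise $f(\pi_ka)$ and $g(\pi_kb)$ are related as computations over $R^-$. Composing an $R^+$-compatible pair with $\pi_k$ gives an $R^-$-compatible pair. So $(\pi_{k+1}f)(a)$ and $(\pi_{k+1}g)(b)$ are related over $R^+$.

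Note that at type $1$, $\mu\triangleleft^c\nu$ just says that the two weights agree a.e.

\emph{Every term preserves the relation:} $\gamma\triangleleft\gamma'$ implies $\sem t\gamma\triangleleft^c\sem t\gamma'$. We argue by induction on $t$. If $k$ and $k'$ are related functions and $(w,w')$ is compatible, then $a\mapsto k(a)(w)$ and $b\mapsto k'(b)(w')$ are compatible. So sequencing preserves the relation. The pure constructs follow from the clauses. Primitives, the zero test and scoring receive equal arguments on the two sides. Two cases remain.
\begin{itemize}
\item For sampling, let $(w,w')$ be compatible at $\Real$. For each $x$ we have $w(x)=w'(x)$ a.e. By Fubini's theorem, $\int_0^1w(x)\,dx=\int_0^1w'(x)\,dx$ a.e.
\item For an oracle $c\in\Sigma$, let $f\triangleleft f'$. For each $x$ we have $f(x)=f'(x)$ a.e. The Fubini property gives $c(f)=c(f')$ a.e., since the coordinates involved form a probability space isomorphic to $[0,1]$.
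\end{itemize}

\emph{The two programs are related:} $\sem{t_Z}\triangleleft^c\sem{s_Z}$, where the left side is a constant random point. Let $v_r\in\W^\R$ be the indicator function of $r+Z$. Let $(w,w')$ be compatible at $\Real\to1$, and choose a coordinate $i$ on which $w$ does not depend. For each $x$ we have $v_{\omega_i}(x)=0$ a.e., because $Z$ is null. So the random point $\omega\mapsto v_{\omega_i}$ is related to the zero function, and $w(\omega)(v_{\omega_i})=w'(0)$ a.e. Integrating over $\omega_i$ gives $\sem{t_Z}(w)=\sem{s_Z}(w')$ a.e.

Finally, let $C$ be a context and $y$ a fresh variable. The term $C[y\,()]$ preserves the relation, and the thunks of $t_Z$ and $s_Z$ are related values for $y$. Hence $\sem{C[t_Z]}=\sem{C[s_Z]}$, and Theorem~\ref{thm:adequacy} gives $t_Z\approx s_Z$.
\end{proof}

\section{Keys}\label{sec:keys}

\subsection{Preliminaries: Trees and Ranks}

Fix a Borel surjection $z\mapsto B_z$ from $\R$ onto the non-empty trees on $\N$. Let $\rk(z)$ be the rank of the root of $B_z$ if this tree is well-founded, and $\infty$ otherwise. We regard $\infty$ as larger than every ordinal. For each $\alpha<\omega_1$ the set $\{z\mid\rk(z)\le\alpha\}$ is Borel, and we fix $z_\alpha$ with $\rk(z_\alpha)=\alpha$. We need two more classical results.
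\begin{itemize}
\item \emph{Boundedness}~\cite[31.2]{Kechris}: if $A\subseteq\R$ is analytic and $\rk(z)<\infty$ for all $z\in A$, then $\sup_{z\in A}\rk(z)<\omega_1$.
\item \emph{Lusin--Souslin}~\cite[15.2]{Kechris}: an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse.
\end{itemize}

\subsection{A Map That Is Invertible Exactly for Well-Founded Trees}

Let $S_n=(\N\times\{0,1\})^n$, and view $\bigcup_nS_n$ as a tree. The finite subsets of $S_n$ form a countable discrete group under symmetric difference, written $+$. Let $G$ be the product of these groups over all $n$. It is an abelian Polish group homeomorphic to Baire space. We identify it, as a topological space, with the irrationals. A subset of $G$ is then meagre in $G$ iff it is meagre in $\R$.

For finite $x\subseteq S_{n+1}$, let $\partial x\subseteq S_n$ consist of the nodes with an odd number of children in $x$. Let $\tilde B_z$ consist of the nodes whose sequence of first components lies in $B_z$. Define a continuous homomorphism $h_z:G\to G\times G$ by
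\[
 h_z(x):=\bigl((x_n\setminus\tilde B_z)_n,\ (x_n+\partial x_{n+1})_n\bigr).
\]

\begin{lemma}\label{lem:kernel}
If $\rk(z)<\infty$, then $h_z$ is injective. If $\rk(z)=\infty$, then every non-meagre Borel set $A\subseteq G$ has an uncountable subset on which $h_z$ is constant.
\end{lemma}
\begin{proof}
The kernel $N$ consists of the $x$ with $x_n\subseteq\tilde B_z$ and $x_n=\partial x_{n+1}$ for all $n$. For such an $x$, every node of $x_n$ has a child in $x_{n+1}$. So a non-zero element of $N$ yields an infinite branch of $B_z$. This proves the first claim.

If $B_z$ has an infinite branch, then $\tilde B_z$ has uncountably many. Each such branch $b$ gives an element $(\{b\res n\})_n$ of $N$. Thus $N$ is an uncountable Polish group, and so has no isolated points. Consider
\[E=\{(x,y)\in G\times N\mid x+y\in A\}.\]
Its section at each $y$ is a translate of $A$, so $E$ is non-meagre by Kuratowski--Ulam. By the same theorem, some section $E_x$ is non-meagre in $N$, hence uncountable. Now $h_z$ is constant on $x+E_x\subseteq A$.
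\end{proof}

\subsection{Certificates}

Fix a Borel injection $j:\R\times G\times G\to\R$. Put $H(z,x):=j(z,h_z(x))$ for irrational $x$, and $H(z,x):=0$ for rational $x$. This is a Borel function. Let $\Key:=\Real\to\Real$, and consider the term
\[
 z:\Real,\ g:\Key\ \vdash\ \kw{Cert}(z,g):=\exists^*\bigl(\lambda x.\ \kw{let}\ y=g(H(z,x))\ \kw{in}\ \kw{assert}(y=x)\bigr):1 .
\]
Its denotation is a morphism $\cert:\R\times\sem\Key\to\W$ with values in $\{0,1\}$. We have $\cert(z,g)=1$ iff $x$ is an atom of the measure $g(H(z,x))$ for non-meagre many $x$. We identify a Borel function $\R\to\R$ with the element of $\sem\Key$ that its primitive defines.

\begin{lemma}[Keys]\label{lem:keys}\leavevmode
\begin{enumerate}
\item If $\rk(z)=\infty$, then $\cert(z,g)=0$ for all $g$.
\item If $\rk(z)<\infty$, there is a Borel function $k$ with $\cert(z,k)=1$ and $\cert(z',k)=0$ for all $z'\ne z$.
\item For each random element $(g_r)_{r\in\R}$ of $\sem\Key$ there is $\beta<\omega_1$ such that $\cert(z,g_r)=0$ for all $r$ whenever $\rk(z)\ge\beta$.
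\end{enumerate}
\end{lemma}
\begin{proof}
(1) The irrational $x$ that are atoms of $g(H(z,x))$ form a Borel set. If it were non-meagre, Lemma~\ref{lem:kernel} would give uncountably many such $x$ with a common value $y=H(z,x)$. Then $g(y)$ would have uncountably many atoms.

(2) The map $H(z,-)$ is injective on the irrationals. Let $k$ be its inverse on the image of the irrationals, and $0$ elsewhere. This is Borel by Lusin--Souslin, and $\cert(z,k)=1$. If $z'\neq z$ and $x$ is irrational, then $H(z',x)$ is outside that image, so $k(H(z',x))=0\ne x$.

(3) Since $\cert$ is a morphism, $\{(z,r)\mid\cert(z,g_r)=1\}$ is Borel. Its projection to the first coordinate is analytic, and by (1) it contains no $z$ of rank $\infty$. Apply boundedness.
\end{proof}

We write $k_\alpha$ for the function that part (2) provides for $z_\alpha$.

\subsection{Countable Languages}

\begin{theorem}\label{thm:countable}
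Let $\Sigma$ be a countable set of oracles containing $\exists^*$. Let $V$ be a countable set of primitives containing $H$ and subtraction. Consider the fragment of SFPC$(\Sigma)$ whose primitives are the real literals and the members of $V$. It has two closed terms of type $\Key\to1$ that are contextually equivalent in the fragment and have different denotations.
\end{theorem}
\begin{proof}
Put $t_z:=\lambda g.\,\kw{Cert}(z,g)$, with $z$ a literal, and $s:=\lambda g.\,\bot$. By Lemma~\ref{lem:keys}, $\sem{t_z}\ne\sem s$ iff $\rk(z)<\infty$.

The fragment has countably many context templates. For a template $C$ with literals $\vec r$, the numbers $|C_{\vec r}[t_z]|$ and $|C_{\vec r}[s]|$ are Borel functions of $(\vec r,z)$, by Theorem~\ref{thm:adequacy}. Hence $A=\{z\mid t_z\not\approx s\}$ is analytic. By adequacy, every $z\in A$ has $\rk(z)<\infty$. Boundedness gives an $\alpha<\omega_1$ with $z_\alpha\notin A$. The terms $t_{z_\alpha}$ and $s$ are as required.
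\end{proof}

The functions $\R^n\to\R$ of a given Baire class are among the sections of a single Borel function. So the theorem also applies when $V$ contains all total primitives up to a fixed countable Baire class. Once $\exists^*$ is present, a countable set of oracles can give full abstraction only with the help of primitives of unbounded rank. SFPC has such primitives, and we now put them to use.

\section{Full Abstraction}\label{sec:fa}

\subsection{Preliminaries: A Universal Type}

To test all types with one oracle we use the familiar universal type (see~\cite{Longley})
\[
\U:=\mu\mathsf a.\{\kw{Num}\ \Real\mid\kw{Pair}\ \mathsf a\times\mathsf a\mid\kw{Fun}\ (\mathsf a\to\mathsf a)\}.
\]

\begin{lemma}\label{lem:universal}
For each closed type $\tau$ there are closed SFPC terms $\kw{in}:\tau\to\U$ and $\kw{out}:\U\to\tau$ such that $\kw{out}\circ\kw{in}$ denotes the identity.
\end{lemma}
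\begin{proof}
Only finitely many types arise from $\tau$ by taking components and unfolding. Define $\kw{in}$ and $\kw{out}$ at these types by simultaneous recursion:
\begin{align*}
\kw{in}\,x&=\kw{Num}\,x\quad(x:\Real), & \kw{in}\,()&=\kw{Num}\,0,\\
\kw{in}\,(x,y)&=\kw{Pair}(\kw{in}\,x,\kw{in}\,y), & \kw{in}\,(\ell_i\,x)&=\kw{Pair}(\kw{Num}\,i,\kw{in}\,x),\\
\kw{in}\,(\kw{roll}\,x)&=\kw{in}\,x, & \kw{in}\,f&=\kw{Fun}(\lambda u.\,\kw{in}(f(\kw{out}\,u))).
\end{align*}
The term $\kw{out}$ undoes the relevant clause, calls $\kw{out}$ on the components, and diverges on values of the wrong shape. In particular, $\kw{out}(\kw{Fun}\,g)=\lambda x.\,\kw{out}(g(\kw{in}\,x))$.

The Kleisli maps $d=\sem{\kw{out}\circ\kw{in}}$ satisfy the equations that define $\pi_k$, with the indices erased. At products this uses commutativity of $T$. Induction on $k$ now gives $d\circ\pi_k=\pi_k=\pi_k\circ d$. For example, at a function type $d\circ\pi_{k+1}$ sends $f$ to $d\circ\pi_k\circ f\circ\pi_k\circ d=\pi_{k+1}f$. Taking lubs gives $d=\mathrm{id}$.
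\end{proof}

\subsection{Tables of Tests}

\begin{lemma}[Gluing]\label{lem:glue}
Let $X$ be an $\omega$qbs and $(F_\alpha)_{\alpha<\omega_1}$ any family of morphisms $X\to\W$. Then
\[
 F(g,a):=\sup_{\alpha<\omega_1}\ \cert(z_\alpha,g)\cdot F_\alpha(a)
\]
is a morphism $\sem\Key\times X\to\W$, and $F(k_\alpha,a)=F_\alpha(a)$ for all $\alpha$.
\end{lemma}
\begin{proof}
Each term of the supremum is a morphism. A supremum of Scott-continuous maps into $\W$ is Scott-continuous. Along a random element $(g_r,a_r)$, all but countably many of the terms vanish identically, by Lemma~\ref{lem:keys}(3). So $r\mapsto F(g_r,a_r)$ is Borel. The equation follows from Lemma~\ref{lem:keys}(2).
\end{proof}

In particular, $\sem{\Key\to1}$ has at least $2^{\aleph_1}$ elements. Under CH this exceeds the number of terms, so we cannot hope to make every element definable.

A \emph{table} is a sequence $\KK=(K_\alpha)_{\alpha<\omega_1}$ of morphisms $\sem\U\to\W$. Gluing it gives an oracle $q[\KK]$ on $\Key\times\U$. A \emph{partial table} $P$ is such a sequence of countable length. Padding $P$ with the constant $0$, or with the constant $\infty$, and then gluing, gives oracles $q^-[P]$ and $q^+[P]$. If $P$ is an initial segment of $P'$, which is an initial segment of $\KK$, then
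\begin{equation}\label{eq:squeeze}
 q^-[P]\le q^-[P']\le q[\KK]\le q^+[P']\le q^+[P].
\end{equation}

Scott continuity says nothing about chains of length $\omega_1$. Nevertheless, measurability forces these bounds to meet under every observation.

\begin{lemma}[Locality]\label{lem:local}
Let $\KK$ be a table and $\Phi:\W^{\sem{\Key\times\U}}\to\W$ a morphism. For all sufficiently large $\beta<\omega_1$,
\[
 \Phi(q^-[\KK\res\beta])=\Phi(q[\KK])=\Phi(q^+[\KK\res\beta]).
\]
\end{lemma}
\begin{proof}
For $\alpha<\omega_1$ define $F^-_\alpha,F^+_\alpha:\R\times\sem\U\to\W$ as follows. If $\alpha<\rk(z)$, both send $(z,u)$ to $K_\alpha(u)$. Otherwise they send it to $0$ and $\infty$ respectively. These are morphisms, since the case distinction is Borel in $z$ and $\R$ is discretely ordered.

Glue each family by Lemma~\ref{lem:glue} and curry. We obtain two morphisms
\[e^-,e^+:\R\to\W^{\sem{\Key\times\U}}.\]
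If $\rk(z)=\beta<\omega_1$, then $e^\pm(z)=q^\pm[\KK\res\beta]$. If $\rk(z)=\infty$, then $e^-(z)=e^+(z)=q[\KK]$.

So the Borel set $\{z\mid\Phi(e^-(z))\ne\Phi(e^+(z))\}$ contains no $z$ of rank $\infty$. By boundedness it omits $z_\beta$ for all large $\beta$. For these $\beta$ the two outer values in the statement agree. The middle value lies between them by~\eqref{eq:squeeze}.
\end{proof}

\subsection{Constructing the Oracle}

\begin{theorem}[Full abstraction]\label{thm:fa}
Let $\Sigma$ be a set of oracles and $V$ a set of primitives, each of size at most $\aleph_1$. There is an oracle $\Q$ on $\Key\times\U$ with the following property. For all terms $\Gamma\vdash t,s:\tau$ of SFPC$(\Sigma\cup\{\Q\})$ whose primitives lie in $V$,
\[ \sem t\le\sem s\iff t\precsim s. \]
Under CH we may take $V$ to contain all primitives, so that the model is fully abstract for SFPC$(\Sigma\cup\{\Q\})$.
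\end{theorem}
\begin{proof}
For every choice of $\Q$, the implication from left to right is Theorem~\ref{thm:adequacy}. The last sentence holds because there are continuum many primitives. It remains to choose $\Q$ so that the converse holds.

Regard $\Q$ for now as a symbol, and write $\sem t_q$ for the denotation of $t$ when $\Q$ is interpreted by $q$. For $\Gamma\vdash t:\tau$, let $\lambda\vec x.\,t$ be the closed function that takes the tuple of variables in $\Gamma$. For a morphism $K:\sem\U\to\W$, put
\[
 m_t(q,K):=\sem{\kw{in}(\lambda\vec x.\,t)}_q\,(K).
\]
We may read $\Q$ as a variable of type $\Key\times\U\to1$. So $m_t(-,K)$ is a morphism, and in particular monotone.

We claim that
\begin{equation}\label{eq:sep}
 \sem t_q\not\le\sem s_q\quad\Longrightarrow\quad m_t(q,K)>m_s(q,K)\ \text{ for some }K.
\end{equation}
Indeed, choose $\gamma$ and $w$ with $\sem t_q\gamma\,(w)>\sem s_q\gamma\,(w)$. Define $K(u):=\sem{\kw{out}}(u)\,(f\mapsto f(\gamma)(w))$. Lemma~\ref{lem:universal} gives $m_t(q,K)=\sem t_q\gamma\,(w)$, and likewise for $s$.

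Say that a partial table $P$ \emph{settles} the pair $(t,s)$ if some entry $K$ of $P$ satisfies
\[
 m_t(q^-[P],K)>m_s(q^+[P],K).
\]

\emph{The construction.} There are at most $\aleph_1$ pairs $\Gamma\vdash t,s:\tau$ to consider. List them as $(t_\xi,s_\xi)_{\xi<\omega_1}$, with repetitions if necessary. We define an increasing sequence of partial tables $P_\xi$. Start with the empty one, and take unions at limit stages. Given $P_\xi$, let $P_{\xi+1}$ be a proper extension that settles $(t_\xi,s_\xi)$ if there is one, and any proper extension otherwise. The union of the $P_\xi$ is a table $\KK$. Put $\Q:=q[\KK]$.

\emph{The verification.} Suppose that $\sem t_\Q\not\le\sem s_\Q$, where $(t,s)=(t_\xi,s_\xi)$. By~\eqref{eq:sep} there is a $K$ with $m_t(\Q,K)>m_s(\Q,K)$. Apply Lemma~\ref{lem:local} to $m_t(-,K)$ and to $m_s(-,K)$. It gives a countable $\beta$, at least the length of $P_\xi$, such that
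\[
 m_t(q^-[\KK\res\beta],K)=m_t(\Q,K)>m_s(\Q,K)=m_s(q^+[\KK\res\beta],K).
\]
Let $P$ be $\KK\res\beta$ followed by the entry $K$. Then $q^-[P]\ge q^-[\KK\res\beta]$ and $q^+[P]\le q^+[\KK\res\beta]$. So $P$ is a proper extension of $P_\xi$ that settles $(t,s)$.

By construction, $P_{\xi+1}$ therefore settles $(t,s)$ too, say by its entry $K_\alpha$. Since $P_{\xi+1}$ is an initial segment of $\KK$, the inequalities~\eqref{eq:squeeze} give
\[
 m_t(\Q,K_\alpha)\ge m_t(q^-[P_{\xi+1}],K_\alpha)>m_s(q^+[P_{\xi+1}],K_\alpha)\ge m_s(\Q,K_\alpha).
\]
Now consider the context
\[
 C[-]:=\Q\bigl(\lambda y.\,k_\alpha(y),\ \kw{in}(\lambda\vec x.\,[-])\bigr),
\]
in which $k_\alpha$ is an SFPC primitive. By Lemma~\ref{lem:glue}, $\Q(k_\alpha,u)=K_\alpha(u)$ for all $u$. Hence $\sem{C[t]}=m_t(\Q,K_\alpha)$ and $\sem{C[s]}=m_s(\Q,K_\alpha)$. Theorem~\ref{thm:adequacy} gives $|C[t]|>|C[s]|$, so $t\not\precsim s$.
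\end{proof}

The separating contexts use only the keys $k_\alpha$ and the primitives that occur in Lemma~\ref{lem:universal}. There are $\aleph_1$ of these, and they do not depend on $V$, so we may assume that $V$ contains them. Thus, with no hypothesis, every sublanguage with at most $\aleph_1$ primitives lies inside one that a single oracle makes fully abstract.

\section{Related Work and Concluding Remarks}

The language, the model and the adequacy theorem for SFPC are due to V\'ak\'ar, Kammar and Staton~\cite{VKS}. Theorem~\ref{thm:adequacy} is a routine extension of their theorem, by Pitts's method~\cite{Pitts}.

The closest work on the converse is that of Sabok, Staton, Stein and Wolman~\cite{SSSW}. They prove that quasi-Borel spaces are fully abstract for the $\nu$-calculus at first-order types. They also connect second-order quasi-Borel maps with the Borel-on-Borel families of descriptive set theory. Our programs~\eqref{eq:pair} modify their privacy equation, replacing a random singleton by a random translate of a comeagre null set. The existence of such sets is classical~\cite{Oxtoby}. Barthe, Crubill\'e, Dal Lago and Gavazzo~\cite{BCDG} characterise contextual equivalence by bisimilarity when primitives are continuous, and show that it need not be measurable in general. To our knowledge, no earlier result gives full abstraction for the $\omega$qbs model at all types, for any finite extension of SFPC.

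Completing a model by new constants goes back to Plotkin~\cite{Plotkin}. For discrete probability combined with nondeterminism, Goubault-Larrecq~\cite{GL15,GL19} does so using statistical termination testers. Theorem~\ref{thm:fubini} shows that such testers are not enough here. Probabilistic coherence spaces are equationally fully abstract for discrete languages without any extension, also with recursive types, but they are not inequationally fully abstract~\cite{EPT,ET}. Another approach changes the model instead, by logical relations or sheaves~\cite{KKS,MMS}. We have kept the model fixed.

The second component of $h_z$ is the standard map whose kernel and cokernel are the $\lim$ and $\lim^1$ of a tower of groups. Bergfalk, Lupini and Panagiotopoulos~\cite{BLP} study that map descriptively, and Lupini~\cite{Lupini} shows that Polish subgroups reach arbitrarily high Borel ranks. What is new here is the use of such maps as keys inside a higher-order model, together with the gluing and locality lemmas. The recursion in Theorem~\ref{thm:fa} follows the familiar pattern of meeting requirements by extending initial segments.

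To conclude, the converse of adequacy for $\omega$qbses:
\begin{itemize}
\item fails for SFPC and for all its extensions by Fubini oracles (Sec.~\ref{sec:fubini});
\item fails for all countable languages that can express the certificate test (Sec.~\ref{sec:keys});
\item holds at all types after adding one oracle, for any $\aleph_1$ primitives, and so for the whole language under CH (Sec.~\ref{sec:fa}).
\end{itemize}
We leave two questions open. Does one oracle suffice for all of SFPC when CH fails? And can a countable language that avoids the category quantifier be fully abstract?

\end{document}
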